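\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{maincor}{Corollary \ref{cor:single}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\begin{document}
\title{Weakly Reinhardt cardinals and $\Sigma_2$-reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The critical points of nontrivial elementary embeddings $j:V\to V$ are known as
\emph{Reinhardt cardinals}. By Kunen's theorem \cite{Kunen}, they can exist only
if the Axiom of Choice (AC) fails.\footnote{McCallum \cite{McCallum} has announced
a refutation without AC. We have not verified it and make no use of it.}

Schweber \cite{Schweber} asked how much strength remains if the target of $j$ is
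merely an inner model closed under wellordered sequences. This led Goldberg
\cite{Goldberg} to a related notion. A nontrivial elementary embedding $j:V\to M$
is \emph{weakly Reinhardt} if $M$ contains $j\res P(\alpha)$ for every ordinal
$\alpha$, and its critical point is then a \emph{weakly Reinhardt cardinal}. We
give a simpler proof of the main theorem of \cite{Goldberg}, for the same inner
models $N_\nu$.

\begin{mainthm}[Goldberg]
Suppose the weakly Reinhardt cardinals form a proper class. Then for every large
enough cardinal $\nu$, the Reinhardt cardinals of the inner model $N_\nu$ form a
proper class.
\end{mainthm}

The main task is to wellorder the sufficiently complete ultrafilters on an
ordinal. Goldberg does this by contradiction. He builds a class-length sequence of
counterexamples by recursion, builds it again in $M$, and compares terms of the two
sequences with various Hartogs numbers. Our argument is direct and needs neither
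the recursion nor the comparison. If $j$ moves a $\Sigma_2$-correct cardinal
$\lambda$, then $U\mapsto\min\bigcap j[U]$ wellorders the $\lambda$-complete
ultrafilters on any ordinal below $j(\lambda)$, and correctness removes the bound.
This also shows how much completeness is needed, and so gives a result about a
single cardinal that is not stated in \cite{Goldberg}.

\begin{maincor}
A $\Sigma_2$-correct weakly Reinhardt cardinal is Reinhardt in an inner model.
\end{maincor}

The simplification lies in this use of reflection. The models $N_\nu$, the
pigeonhole step in Lemma \ref{lma:wo}, and the plan for passing from the lemma to
the theorem all come from \cite{Goldberg}. The ordinal $\min\bigcap j[U]$ is used by
Duncan, Goldberg and Karagila \cite{DGK} to wellorder ultrafilters from a
supercompact cardinal. To our knowledge the device goes back to Kunen's work on
measures under determinacy. Letting a correct cardinal stand in for a supercompact
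one also has a precedent: Goldberg showed that above a rank Berkeley cardinal, rank
reflecting cardinals are almost supercompact \cite{Continuum}, and he obtained the
wellorderings from almost supercompactness \cite{Measurable}. We use none of these
results.

\subsection{Preliminaries}
We work in NBG without AC. Cardinals are initial ordinals, ultrafilters may be
principal, and $\aleph(X)$ is the least ordinal that does not inject into $X$.
We write $B_\nu$ for the class of all $\nu$-complete ultrafilters on ordinals.

If $j:V\to M$ is weakly Reinhardt, then $M$ contains $P(\alpha)$, the domain of
$j\res P(\alpha)$. It also contains every $Y\subseteq P(\alpha)$, since
$Y=\{A\subseteq\alpha: j(A)\in j(Y)\}$. Wellordered sequences of subsets of
$\alpha$ are coded by sets of ordinals, so $M$ evaluates completeness correctly.
Thus
\begin{equation}\label{eq:abs}
(B_\nu)^M=B_\nu\quad\text{for every cardinal }\nu.
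\end{equation}

A cardinal $\lambda$ is \emph{$\Sigma_2$-correct}, or just \emph{correct}, if
$V_\lambda\prec_{\Sigma_2}V$. By the reflection theorem, the correct cardinals form
a closed unbounded class. We need two instances of correctness. First,
$\aleph(X)<\lambda$ for all $X\in V_\lambda$. Second, if $\nu<\lambda$ and $B_\nu$
has a nonwellorderable subset, then it has one in $V_\lambda$. (Having such a subset
is $\Sigma_2$, since it can be verified in some $V_\theta$ with $\theta>\nu$ a
limit ordinal.)

As in \cite{Goldberg}, the classes of an inner model $N$ are taken to be the
\emph{amenable} ones: those $C\subseteq N$ with $C\cap X\in N$ for all $X\in N$.
This gives a model of NBG. Indeed, reflection in $V$ shows that a class definable
over $N$ from amenable classes is amenable, and Replacement is then inherited
from $V$.

\section{The inner model $N_\nu$}
We begin with the wellordering lemma.

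\begin{lma}\label{lma:wo}
Every weakly Reinhardt embedding $j:V\to M$ moves some correct cardinal. For any
correct $\lambda$ moved by $j$, there is a cardinal $\nu<\lambda$ such that every
subset of $B_\nu$ is wellorderable.
\end{lma}
\begin{proof}
Let $\kappa$ be the critical point of $j$. The $\kappa$-th correct cardinal is the
supremum of an increasing $\kappa$-sequence, so $j$ is discontinuous there and
moves it.

Now let $\lambda<j(\lambda)$ be correct. Work in $M$, where $j(\lambda)$ is correct
and $j\res P(j(\lambda))$ is available. Suppose
$U\in B_\lambda\cap V_{j(\lambda)}$ is an ultrafilter on $\alpha$. By \eqref{eq:abs}
and elementarity, $j(U)$ is a $j(\lambda)$-complete ultrafilter on $j(\alpha)$.
The function
\[\gamma\mapsto\{A\in U:\gamma\in j(A)\}\qquad(\gamma<j(\alpha))\]
has wellorderable range, of size less than $\aleph(P(U))<j(\lambda)$, so it is
constant on some $Z\in j(U)$. Since $Z$ meets $j(A)$ for every $A\in U$, the
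constant value is $U$. Hence $\bigcap j[U]\neq\emptyset$. Distinct ultrafilters on
$\alpha$ contain disjoint sets, so
\[U\mapsto\bigl(\textstyle\bigcup U,\ \min\bigcap j[U]\bigr)\]
injects $B_\lambda\cap V_{j(\lambda)}$ into $\Ord\times\Ord$.

Thus $M$ satisfies that $B_\nu\cap V_{j(\lambda)}$ is wellorderable for some
cardinal $\nu<j(\lambda)$, namely $\nu=\lambda$. By elementarity, in $V$ the set
$B_\nu\cap V_\lambda$ is wellorderable for some cardinal $\nu<\lambda$. Since
$\lambda$ is correct, every subset of $B_\nu$ is wellorderable.
\end{proof}

Goldberg's model $N_\nu=L(P(B_\nu))$ is the least inner model containing every
subset of $B_\nu$. Each nonempty set of ordinals lies in a principal ultrafilter,
so the transitive closure of $P(B_\nu)$ is
\[T=P(B_\nu)\cup B_\nu\cup P(\Ord).\]
Any inner model that includes $T$ defines it correctly. It follows that
\[N_\nu=\bigcup_{\theta\in\Ord}L(T\cap V_\theta),\]
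since this increasing union is transitive, almost universal and closed under the
G\"odel operations, and hence is an inner model \cite[Theorem 13.9]{Jech}.
Recall also that for a transitive set $Y$, each nonempty member of $L(Y)$ is the
range of a function in $L(Y)$ on $\eta\times Y^{<\omega}$ for some ordinal $\eta$.

\begin{thm}[Goldberg]\label{thm:main}
Suppose the weakly Reinhardt cardinals form a proper class. Then for every large
enough cardinal $\nu$, the Reinhardt cardinals of the inner model $N_\nu$ form a
proper class.
\end{thm}
\begin{proof}
The classes $B_\nu$ shrink as $\nu$ grows, so by Lemma \ref{lma:wo} it suffices to
prove the following.
\begin{itemize}
\item[$(*)$] If all subsets of $B_\nu$ are wellorderable, then every weakly
Reinhardt cardinal $\kappa>\nu$ is Reinhardt in $N=N_\nu$.
\end{itemize}

First, $N$ contains every sequence $\langle U_\xi:\xi<\tau\rangle$ of members of
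$B_\nu$. To see this, lay the ultrafilters end to end. If $U_\xi$ is on
$\alpha_\xi$, put $\sigma_\xi=\sum_{\zeta<\xi}\alpha_\zeta$, and let $W_\xi$ be the
ultrafilter on $\sigma_{\xi+1}$ obtained by pushing $U_\xi$ forward along
$\gamma\mapsto\sigma_\xi+\gamma$. The set $\{W_\xi:\xi<\tau\}\subseteq B_\nu$ is in
$N$. Listing it in order of underlying ordinals, $N$ recovers the sequences of the
$W_\xi$ and the $\sigma_\xi$, and hence that of the $U_\xi$.

In particular, each $B_\nu\cap V_\theta$ is wellorderable in $N$. So in $N$, the
members of $T\cap V_\theta$ are coded by subsets of a fixed ordinal, and by pairing
so are the members of $\eta\times(T\cap V_\theta)^{<\omega}$. Therefore
\begin{equation}\label{eq:small}
\text{each nonempty $X\in N$ is the range of some $f:P(\delta)\to X$ in $N$,}
\end{equation}
where $\delta$ is an infinite ordinal depending on $X$.

Now let $j:V\to M$ be weakly Reinhardt with critical point $\kappa>\nu$. By
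\eqref{eq:abs} and $j(\nu)=\nu$, each $B_\nu\cap V_\theta$ belongs to $M$ and is
wellorderable there. As $M$ contains all sets of ordinals, it contains all subsets
of $B_\nu$. So $M$ computes $T$ and $N$ correctly, and $j\res N:N\to N$ is
elementary.

It remains to show that $j\res N$ is amenable. Take $X$, $f$ and $\delta$ as in
\eqref{eq:small}. For $\gamma<j(\delta)$, the ultrafilter
$D_\gamma=\{A\subseteq\delta:\gamma\in j(A)\}$ is $\kappa$-complete, so
$\langle D_\gamma:\gamma<j(\delta)\rangle\in N$ by the first step. Since
$j(A)=\{\gamma<j(\delta):A\in D_\gamma\}$, we have $j\res P(\delta)\in N$. Also
$j(f)\in N$, and so
\[j\res X=\bigl\{\bigl(f(A),\,j(f)(j(A))\bigr):A\subseteq\delta\bigr\}\in N.\qedhere\]
\end{proof}

When the critical point is itself correct, one embedding is enough.

\begin{cor}\label{cor:single}
A $\Sigma_2$-correct weakly Reinhardt cardinal is Reinhardt in an inner model.
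\end{cor}
\begin{proof}
If $\kappa$ is such a cardinal, apply Lemma \ref{lma:wo} with $\lambda=\kappa$ to
obtain $\nu<\kappa$, and then apply $(*)$.
\end{proof}

\section{Questions}
Goldberg \cite{Goldberg} asks whether one weakly Reinhardt cardinal has the same
consistency strength as one Reinhardt cardinal. We do not settle this, because
Corollary \ref{cor:single} assumes correctness. By $(*)$, a positive answer to the
following question would suffice.

\begin{qst}
If $\kappa$ is weakly Reinhardt, must there be a cardinal $\nu<\kappa$ such that
every subset of $B_\nu$ is wellorderable?
\end{qst}

\end{document}
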